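\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[ORTHOCOMPACTNESS OF HYPERSPACES]{ORTHOCOMPACTNESS AND COUNTABLE METACOMPACTNESS OF VIETORIS HYPERSPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that the Vietoris hyperspace $\CL(X)$ of a regular space $X$ is orthocompact only if $X$ is compact. This is the analogue, for orthocompactness, of the theorem of Keesling and Veli\v{c}ko on normal hyperspaces, and it shows that normality and orthocompactness are equivalent for hyperspaces of regular spaces. The first step is to show that $\CL(\omega)$ is neither countably metacompact nor orthocompact, which solves a problem of Kemoto and of Hirata and Kemoto. We also obtain that the Ellentuck space is not countably metacompact, and that every $T_1$ space with a countably metacompact hyperspace is countably compact.
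\end{abstract}

\maketitle

\section{Introduction}

All spaces in this article are nonempty and $T_1$. Ordinals carry the order topology, so $\omega$ is the countable discrete space. We write $\mathfrak c$ for the cardinality of the continuum, $\cf(\gamma)$ for the cofinality of an ordinal $\gamma$, and $\omega^*$ for the set of free ultrafilters on $\omega$. For $p\in\omega^*$ and $g:\omega\to\omega$, the $p$-limit of $g$ in $\beta\omega$ is the ultrafilter
$$p\text{-}\lim g=\{A\subseteq\omega:\{n\in\omega: g(n)\in A\}\in p\}.$$

\smallskip

The set of nonempty closed subsets of a space $X$ is denoted by $\CL(X)$. For $U\subseteq X$, put $U^+=\{F\in\CL(X):F\subseteq U\}$ and $U^-=\{F\in\CL(X):F\cap U\neq\emptyset\}$. The hyperspace of $X$ is $\CL(X)$ with the Vietoris topology, which has as a base the sets
$$\langle U_0,\dots,U_n\rangle=(U_0\cup\dots\cup U_n)^+\cap U_0^-\cap\dots\cap U_n^-$$
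with $U_0,\dots,U_n$ open in $X$. We need three standard facts (see \cite{Michael}): $\CL(X)$ is compact whenever $X$ is; if $Y$ is closed in $X$, then $\CL(Y)$ is a closed subspace of $\CL(X)$; and if $X$ is Hausdorff, then the singletons form a closed copy of $X$ in $\CL(X)$. In $\CL(\omega)$, a local base at $A$ is given by the sets
$$[t,A]=\{B: t\subseteq B\subseteq A\},$$
where $t$ is a nonempty finite subset of $A$. The subspace of $\CL(\omega)$ formed by the infinite sets is the Ellentuck space.

A family of open sets is \emph{interior-preserving} if each of its nonempty subfamilies has an open intersection. A space is (\emph{countably}) \emph{orthocompact} if every (countable) open cover is refined by an interior-preserving open cover. It is \emph{$\sigma$-orthocompact} if every open cover is refined by an open cover which is a countable union of interior-preserving families. A space is (\emph{countably}) \emph{metacompact} if every (countable) open cover is refined by a point-finite open cover. All these properties pass to closed subspaces. Point-finite open families are interior-preserving, so (countably) metacompact spaces are (countably) orthocompact. Orthocompactness is much weaker than metacompactness; for instance, every linearly ordered space has it. For other terminology we refer to \cite{En}.

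\medskip

Covering and separation properties of $\CL(X)$ tend to force $X$ to be compact. V.~M.~Ivanova \cite{Ivanova} showed that $\CL(\omega)$ is not normal. J.~Keesling \cite{Keesling1} proved that a regular space whose hyperspace is Lindel\"of, paracompact or metacompact is compact, and in \cite{Keesling2} he obtained the same conclusion from the normality of the hyperspace, assuming CH. N.~V.~Veli\v{c}ko \cite{Velicko} removed this assumption: $\CL(X)$ is normal if and only if $X$ is compact Hausdorff.

The work of B.~M.~Scott \cite{Scott} showed that, in products, orthocompactness and countable metacompactness behave much like normality and countable paracompactness. For hyperspaces, this parallel was studied by N.~Kemoto and Y.~Hirata. Kemoto \cite{Kemoto} proved that the hyperspace of a nonzero ordinal $\gamma$ is countably paracompact if and only if $\cf(\gamma)\neq\omega$. In particular $\CL(\omega)$ is not countably paracompact, and this left the problem of whether it is countably metacompact. Hirata and Kemoto \cite{HK} proved that normality and orthocompactness coincide for the space of nonempty \emph{compact} subsets of an ordinal. For the full hyperspace they considered the question of whether $\CL(\omega)$ is orthocompact, and showed that this happens if and only if it is countably metacompact. As far as we know, the problem has remained open.

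In Section~\ref{sec:omega} we answer it in the negative, and conclude that $X$ is countably compact whenever $\CL(X)$ is countably orthocompact. In Section~\ref{sec:general} we deal with countably compact spaces and obtain our main result: \emph{a regular space is compact if and only if its hyperspace is orthocompact}. No axioms beyond ZFC are used.

\section{The hyperspace of $\omega$ is not countably metacompact}\label{sec:omega}

Throughout this section, $(C_n:n\in\omega)$ is a partition of $\omega$ with $|C_n|=2^n$, and $p\in\omega^*$ is fixed. We write $C_{[a,b)}=\bigcup_{a\leq n<b}C_n$. A \emph{partial selector} is a set $A\subseteq\omega$ such that $|A\cap C_n|\leq 1$ for all $n$. The set $\mathcal S$ of partial selectors is naturally a product of countably many finite sets, and the product topology makes it a compact metrizable space. \emph{When we speak of open, dense, $G_\delta$ or meager subsets of $\mathcal S$, we always mean the product topology.} A set $\mathcal D\subseteq\mathcal S$ is \emph{everywhere nonmeager} if it has nonmeager intersection with each nonempty open subset of $\mathcal S$.

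Index $C_n$ by the binary sequences of length $n$ and, for $r\in 2^\omega$, let $g_r(n)$ be the element of $C_n$ with index $r|n$. Put $z_r=p\text{-}\lim g_r$. That selectors of growing finite sets have $\mathfrak c$ distinct $p$-limits was used by Y.~F.~Ortiz-Castillo, V.~O.~Rodrigues and A.~H.~Tomita \cite[Lemma 2.1]{ORT} to study the pseudocompactness of hyperspaces. We need this fact in the following form:
\begin{equation}\label{eq:one}
\text{a partial selector belongs to $z_r$ for at most one $r\in 2^\omega$.}
\end{equation}
Indeed, if $r\neq r'$ then $g_r(n)\neq g_{r'}(n)$ for all but finitely many $n$, so a member of $z_r\cap z_{r'}$ contains two points of some $C_n$.

The proof of the first lemma uses the familiar interval argument for the nonmeagerness of ultrafilters (see \cite{Talagrand}).

\begin{lemma}\label{discrete}
There are pairwise disjoint, everywhere nonmeager sets $\mathcal D_m\subseteq\mathcal S$, $m\in\omega$, consisting of infinite sets, such that every subset of $\mathcal D=\bigcup_{m\in\omega}\mathcal D_m$ is closed in $\CL(\omega)$.
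\end{lemma}

\begin{proof}
We first show that each $z_r\cap\mathcal S$ is everywhere nonmeager.

\smallskip
\noindent\textbf{Claim:} If $r\in2^\omega$, $\mathcal O\subseteq\mathcal S$ is nonempty and open, and $\mathcal H\subseteq\mathcal S$ is a dense $G_\delta$, then $z_r\cap\mathcal O\cap\mathcal H\neq\emptyset$.

\smallskip
\noindent\textbf{Proof of Claim:} Write $\mathcal H=\bigcap_k\mathcal H_k$, where the $\mathcal H_k$ are dense, open and decreasing. Take $n_0$ and a partial selector $t\subseteq C_{[0,n_0)}$ such that every $A\in\mathcal S$ with $A\cap C_{[0,n_0)}=t$ is in $\mathcal O$. Given $n_k$, choose $n_{k+1}>n_k$ and a partial selector $t_k\subseteq C_{[n_k,n_{k+1})}$ such that every $A\in\mathcal S$ with $A\cap C_{[n_k,n_{k+1})}=t_k$ is in $\mathcal H_k$. Such a choice exists because $\mathcal H_k$ is dense and open, and the finitely many possible values of $A\cap C_{[0,n_k)}$ can be handled one after another.

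There is $i<2$ such that $I=\bigcup\{[n_k,n_{k+1}):k\equiv i \pmod 2\}\in p$. The set
$$A=t\cup g_r[I]\cup\bigcup\{t_k:k\not\equiv i\pmod 2\}$$
is a partial selector in $z_r\cap\mathcal O$. It lies in infinitely many $\mathcal H_k$, hence in $\mathcal H$. This proves the Claim.

\smallskip

List as $((m_r,\mathcal O_r,\mathcal H_r):r\in2^\omega)$ all triples consisting of a natural number, a nonempty open subset of $\mathcal S$ and a dense $G_\delta$ subset of $\mathcal S$. Choose $A_r\in z_r\cap\mathcal O_r\cap\mathcal H_r$ and let $\mathcal D_m=\{A_r:m_r=m\}$. Each $\mathcal D_m$ is everywhere nonmeager and each $A_r$ is infinite. By \eqref{eq:one}, no partial selector contains both $A_r$ and $A_{r'}$ when $r\neq r'$. In particular, the $\mathcal D_m$ are pairwise disjoint.

Let $F\in\CL(\omega)$. If $F$ is a partial selector, its neighborhood $F^+$ contains at most one member of $\mathcal D$. Otherwise $F$ contains distinct points $a,b$ of some $C_n$, and its neighborhood $\{a\}^-\cap\{b\}^-$ misses $\mathcal D$. Since $\CL(\omega)$ is Hausdorff, $\mathcal D$ has no accumulation point in $\CL(\omega)$, so all its subsets are closed.
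\end{proof}

The second lemma shows that the sets $\mathcal D_m$ have no point-finite open expansion in $\CL(\omega)$.

\begin{lemma}\label{common}
Let $\mathcal D_m\subseteq\mathcal S$ be everywhere nonmeager for each $m\in\omega$, and let a finite set $t_A\subseteq A$ be given for each $A\in\bigcup_m\mathcal D_m$. Then there are $A_m\in\mathcal D_m$, $m\in\omega$, and $B\subseteq\omega$ such that $t_{A_m}\subseteq B\subseteq A_m$ for every $m$.
\end{lemma}

\begin{proof}
Let $m\in\omega$, let $s$ be a finite partial selector, and let $N$ be so large that $s\subseteq C_{[0,N)}$. The set $\{A\in\mathcal D_m:A\cap C_{[0,N)}=s\}$ is nonmeager, and $t_A\setminus s$ takes only countably many values on it. So we can fix a finite set $u(m,s,N)$ for which
$$\mathcal E(m,s,N)=\{A\in\mathcal D_m: A\cap C_{[0,N)}=s\text{ and }t_A\setminus s=u(m,s,N)\}$$
is nonmeager. Note that $u(m,s,N)$ is a partial selector, possibly empty, which is disjoint from $C_{[0,N)}$.

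Call $R\subseteq\omega$ \emph{rich} if, for every $m$ and every finite partial selector $s$, there are infinitely many $N$ with $u(m,s,N)\subseteq R$. The set $\omega$ is rich.

\smallskip
\noindent\textbf{Claim:} If $R$ is rich, then $R\cap A$ is rich for comeager many $A\in\mathcal S$.

\smallskip
\noindent\textbf{Proof of Claim:} It is enough to see that, for fixed $m$, $s$ and $N_0$, the open set
$$\{A\in\mathcal S: u(m,s,N)\subseteq R\cap A\text{ for some }N\geq N_0\}$$
is dense. Let $v\subseteq C_{[0,k)}$ be a partial selector. As $R$ is rich, there is $N\geq\max\{k,N_0\}$ with $u(m,s,N)\subseteq R$. Then $A=v\cup u(m,s,N)$ is a partial selector, it belongs to the set above, and $A\cap C_{[0,k)}=v$. This proves the Claim.

\smallskip

We now construct rich sets $R_m$, finite partial selectors $s_m\subseteq R_m$ and sets $A_m\in\mathcal D_m$, starting from $R_0=\omega$ and $s_0=\emptyset$. Given $R_m$ and $s_m$, take $N$ with $u(m,s_m,N)\subseteq R_m$. Since $\mathcal E(m,s_m,N)$ is nonmeager, by the Claim it has a member $A_m$ such that $R_{m+1}=R_m\cap A_m$ is rich. Let $s_{m+1}=s_m\cup u(m,s_m,N)$. This set is contained in both $R_m$ and $A_m$, so it is a partial selector and
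$$t_{A_m}\subseteq s_{m+1}\subseteq R_{m+1}.$$

Let $B=\bigcup_m s_m$. Then $t_{A_m}\subseteq B$ for all $m$. Moreover, the $s_j$ increase and $s_j\subseteq R_j\subseteq A_m$ for all $j>m$, so $B\subseteq A_m$.
\end{proof}

\begin{theorem}\label{omega}
$\CL(\omega)$ is not countably orthocompact. In particular, it is neither orthocompact nor countably metacompact.
\end{theorem}

\begin{proof}
Take $\mathcal D_m$ and $\mathcal D$ from Lemma~\ref{discrete}, and let
$$\mathcal U_m=\{F\in\CL(\omega):|F|>m\}\setminus(\mathcal D\setminus\mathcal D_m).$$
Together with $\CL(\omega)\setminus\mathcal D$, these sets form a countable open cover of $\CL(\omega)$, and $\mathcal U_m$ is the only member of the cover which meets $\mathcal D_m$.

Suppose this cover is refined by an interior-preserving open cover. For $A\in\mathcal D_m$, choose a member $\mathcal V_A$ of the refinement with $A\in\mathcal V_A$; necessarily $\mathcal V_A\subseteq\mathcal U_m$. Choose also a nonempty finite $t_A\subseteq A$ with $[t_A,A]\subseteq\mathcal V_A$. Let $A_m$ and $B$ be given by Lemma~\ref{common}. The set $\bigcap_m\mathcal V_{A_m}$ is open and contains $B$. Finite sets are dense in $\CL(\omega)$, so some finite set belongs to $\bigcap_m\mathcal V_{A_m}\subseteq\bigcap_m\mathcal U_m$, which is absurd.
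\end{proof}

\begin{cor}
The Ellentuck space is not countably metacompact.
\end{cor}

\begin{proof}
Restrict the cover in the previous proof to the infinite sets, and consider any open cover of the Ellentuck space that refines it. Choose $\mathcal V_A$ and $t_A$ as before, relative to this subspace, with $|t_A|>m$ for $A\in\mathcal D_m$. The set $B$ from Lemma~\ref{common} is then infinite and belongs to every $\mathcal V_{A_m}$. These sets are pairwise distinct, because $A_k\notin\mathcal U_m$ for $k\neq m$. So the refinement is not point-finite.
\end{proof}

\begin{cor}\label{cc}
If $\CL(X)$ is countably orthocompact, and in particular if it is countably metacompact, then $X$ is countably compact.
\end{cor}

\begin{proof}
Otherwise $X$ contains a closed copy of $\omega$, and so $\CL(X)$ contains a closed copy of $\CL(\omega)$.
\end{proof}

Thus a metrizable, paracompact or realcompact space has a countably metacompact hyperspace exactly when it is compact.

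\section{Relating the orthocompactness of $\CL(X)$ with the compactness of $X$}\label{sec:general}

By Corollary~\ref{cc}, it remains to consider countably compact spaces. For them, $\sigma$-orthocompactness of the hyperspace will be enough.

\begin{definition}
Let $\kappa$ be a regular uncountable cardinal. A space is \emph{${<}\kappa$-compact} if each of its open covers of size less than $\kappa$ has a finite subcover. A \emph{$\kappa$-chain} in a space is a decreasing sequence $(G_\alpha:\alpha<\kappa)$ of nonempty closed sets, not necessarily distinct, such that $\bigcap_{\alpha<\kappa}G_\alpha=\emptyset$ and $G_\delta=\bigcap_{\alpha<\delta}G_\alpha$ for every nonzero limit ordinal $\delta<\kappa$.
\end{definition}

Chains of closed sets are a classical tool for hyperspaces (see \cite{Keesling2,Velicko}). The next lemma applies to them the pressing down argument which shows that $\omega_1\times(\omega_1+1)$ is not orthocompact (see \cite{Scott}). It will be used three times.

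\begin{lemma}\label{pierce}
Let $\kappa$ be regular and uncountable, and let $X$ be a ${<}\kappa$-compact space such that $\CL(X)$ is $\sigma$-orthocompact. Let $(G_\alpha:\alpha<\kappa)$ be a $\kappa$-chain in $X$ and, for each $\gamma<\kappa$, let $W_\gamma$ be an open set that meets $G_\gamma$. Then there are $\beta<\kappa$ and a strictly increasing sequence $(\gamma_\xi:\xi<\kappa)$ in $\kappa$ with the following property: whenever $\beta\leq\alpha<\kappa$ and $D$ is a dense subset of $G_\alpha$, there is a finite $s\subseteq D$ such that $s\cap W_{\gamma_\xi}\neq\emptyset$ for all $\xi\geq\alpha$.
\end{lemma}

\begin{proof}
We begin by checking that $\mathcal G=\{G_\alpha:\alpha<\kappa\}$ is closed in $\CL(X)$. Let $H\in\CL(X)\setminus\mathcal G$ and let $\alpha$ be least with $H\not\subseteq G_\alpha$. Then $\alpha$ is $0$ or a successor. If $\alpha=0$, then $(X\setminus G_0)^-$ is a neighborhood of $H$ missing $\mathcal G$. If $\alpha=\eta+1$, then $H$ is a proper subset of $G_\eta$. For $x\in G_\eta\setminus H$, the set $(X\setminus G_{\eta+1})^-\cap(X\setminus\{x\})^+$ is a neighborhood of $H$ missing $\mathcal G$.

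For each $\gamma<\kappa$, fix $\gamma^*>\gamma$ with $G_{\gamma^*}\neq G_\gamma$ and let
$$\mathcal U_\gamma=W_\gamma^-\cap(X\setminus G_{\gamma^*})^-.$$
Then $G_\gamma\in\mathcal U_\gamma$, and $G_\delta\in\mathcal U_\gamma$ implies $\delta<\gamma^*$. The sets $\mathcal U_\gamma$ and $\CL(X)\setminus\mathcal G$ form an open cover of $\CL(X)$. Refine it by an open cover $\bigcup_{n\in\omega}\mathfrak V_n$, where each $\mathfrak V_n$ is interior-preserving.

Let $\delta<\kappa$ be a nonzero limit ordinal. Choose $n(\delta)$, $\mathcal V_\delta\in\mathfrak V_{n(\delta)}$, $\gamma(\delta)<\kappa$ and open sets $O_0,\dots,O_k$ with
$$G_\delta\in\langle O_0,\dots,O_k\rangle\subseteq\mathcal V_\delta\subseteq\mathcal U_{\gamma(\delta)}.$$
Since $G_\delta=\bigcap_{\alpha<\delta}G_\alpha$ and $X$ is ${<}\kappa$-compact, there is $\beta(\delta)<\delta$ with $G_{\beta(\delta)}\subseteq O_0\cup\dots\cup O_k$. It follows that
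\begin{equation}\label{eq:interval}
G_\alpha\in\mathcal V_\delta\quad\text{whenever }\beta(\delta)\leq\alpha\leq\delta.
\end{equation}
By Fodor's lemma, there is a stationary set $S$ on which $\beta(\delta)$ and $n(\delta)$ have constant values $\beta$ and $n$. Since $\delta<\gamma(\delta)^*$ and $\kappa$ is regular, the set $\{\delta\in S:\gamma(\delta)<\varepsilon\}$ is bounded in $\kappa$ for each $\varepsilon<\kappa$. So there is a strictly increasing sequence $(\delta_\xi:\xi<\kappa)$ in $S$ such that the ordinals $\gamma_\xi=\gamma(\delta_\xi)$ are strictly increasing as well.

Let $\beta\leq\alpha<\kappa$ and let $D$ be dense in $G_\alpha$. The set $\mathcal V=\bigcap_{\xi\geq\alpha}\mathcal V_{\delta_\xi}$ is open because $\mathfrak V_n$ is interior-preserving. It contains $G_\alpha$ by \eqref{eq:interval}, as $\delta_\xi\geq\xi$. Every neighborhood of $G_\alpha$ has a finite subset of $D$ among its elements, so let $s\in\mathcal V$ be such a set. For $\xi\geq\alpha$ we have $s\in\mathcal V_{\delta_\xi}\subseteq W_{\gamma_\xi}^-$, as required.
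\end{proof}

The main difficulty in the next proof is to replace the finite sets given by Lemma~\ref{pierce} by single points. We first replace them by single ultrafilters, discarding one coordinate at a time. This step is modeled on the usual proof, by free sequences, of Malykhin's theorem on the tightness of finite products of compact spaces \cite{Malykhin}. A second application of the lemma then turns the ultrafilters into points of $X$.

\begin{theorem}\label{sigma}
Let $X$ be a regular countably compact space. If $\CL(X)$ is $\sigma$-orthocompact, then $X$ is compact.
\end{theorem}

\begin{proof}
Suppose $X$ is not compact. Let $\{U_\xi:\xi<\kappa\}$ be an open cover with no finite subcover, with $\kappa$ as small as possible. Then $\kappa$ is uncountable and $X$ is ${<}\kappa$-compact. The closed sets $F_\alpha=X\setminus\bigcup_{\xi<\alpha}U_\xi$ are nonempty and decreasing, and any cofinal subfamily of them has empty intersection. Hence $\kappa$ is regular and $(F_\alpha:\alpha<\kappa)$ is a $\kappa$-chain. Below, ``for all large $\xi$'' means ``for all $\xi$ in some nonempty final segment of $\kappa$''.

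Call a subset of $X$ \emph{small} if its closure misses some $F_\alpha$. Finite unions of small sets are small and, by regularity, the small open sets cover $X$. Being a closed subspace of $\CL(X)$, the space $X$ is $\sigma$-orthocompact. So it is covered by countably many interior-preserving families of small open sets, and by countable compactness finitely many of these families suffice. Their union is an interior-preserving open cover $\mathcal P$ of $X$ by small sets.

Let $\mathcal Q$ be the family of finite unions of members of $\mathcal P$. Its members are small. It is also interior-preserving: if $x\in Q\in\mathcal Q$, then $Q$ contains the open set $\bigcap\{P\in\mathcal P:x\in P\}$, which does not depend on $Q$. Finally, let
$$\mathcal I=\{W\subseteq X: W\text{ is open and }\cl W\subseteq Q\text{ for some }Q\in\mathcal Q\}.$$
The family $\mathcal I$ is closed under finite unions and, by regularity, it covers $X$.

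Say that an integer $n\geq1$ is \emph{admissible} if there are sets $W_\xi\in\mathcal I$ ($\xi<\kappa$) and ultrafilters $p^\alpha_i$ on the set $X$ ($\alpha<\kappa$, $i<n$), possibly principal, such that for every $\alpha<\kappa$:
\begin{enumerate}
\item[(a)] $F_\alpha\in p^\alpha_i$ for all $i<n$, and
\item[(b)] $W_\xi\in\bigcup_{i<n}p^\alpha_i$ for all large $\xi$.
\end{enumerate}

\smallskip
\noindent\textbf{Claim 1:} Some integer is admissible.

\smallskip
\noindent\textbf{Proof of Claim:} For each $\gamma<\kappa$ choose a member of $\mathcal I$ that meets $F_\gamma$, and apply Lemma~\ref{pierce}. After reindexing, we get sets $W_\xi\in\mathcal I$ and, for all large $\alpha$, a finite set $s_\alpha\subseteq F_\alpha$ which meets $W_\xi$ for every $\xi\geq\alpha$. There is $n\geq1$ such that $|s_\alpha|=n$ for unboundedly many $\alpha$. Given any $\alpha<\kappa$, take $\alpha'\geq\alpha$ with $|s_{\alpha'}|=n$, and let $p^\alpha_0,\dots,p^\alpha_{n-1}$ be the principal ultrafilters at the points of $s_{\alpha'}$. Then (a) and (b) hold.

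\smallskip
\noindent\textbf{Claim 2:} The integer $1$ is admissible.

\smallskip
\noindent\textbf{Proof of Claim:} Let $n$ be the least admissible integer, as witnessed by $W_\xi$ and $p^\alpha_i$, and suppose that $n>1$. Fix $\alpha<\kappa$.

There is $\alpha'\in(\alpha,\kappa)$ such that no member of $\mathcal I$ belongs to $\bigcap_{\alpha\leq\eta<\alpha'}p^\eta_0$. Otherwise we could choose $W'_\xi\in\mathcal I\cap\bigcap_{\alpha\leq\eta<\xi}p^\eta_0$ for each $\xi>\alpha$, and take $W'_\xi\in\mathcal I$ arbitrarily for $\xi\leq\alpha$. These sets and the ultrafilters $p_0^{\max\{\alpha,\eta\}}$, $\eta<\kappa$, would show that $1$ is admissible.

Therefore the sets
$$\{\eta\in[\alpha,\alpha'):W\notin p^\eta_0\},\qquad W\in\mathcal I,$$
are nonempty. They have the finite intersection property because $\mathcal I$ is closed under finite unions. Let $u$ be an ultrafilter on $[\alpha,\alpha')$ containing all of them, and define ultrafilters on $X$ by
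$$q^\alpha_i=\{A\subseteq X:\{\eta\in[\alpha,\alpha'):A\in p^\eta_i\}\in u\},\qquad i<n.$$
Each $q^\alpha_i$ contains $F_\alpha$, and $q^\alpha_0$ contains no member of $\mathcal I$. Since $\kappa$ is regular, for all large $\xi$ we have $W_\xi\in\bigcup_{i<n}p^\eta_i$ simultaneously for every $\eta\in[\alpha,\alpha')$. For such $\xi$ there is $i<n$ with $W_\xi\in q^\alpha_i$, and this $i$ cannot be $0$.

As $\alpha$ was arbitrary, the sets $W_\xi$ and the ultrafilters $q^\alpha_i$, $1\leq i<n$, show that $n-1$ is admissible. This contradiction proves the Claim.

\smallskip

From now on, $W_\xi$ and $p^\alpha=p^\alpha_0$ witness Claim~2. Choose $Q_\xi\in\mathcal Q$ with $\cl W_\xi\subseteq Q_\xi$.

\smallskip
\noindent\textbf{Claim 3:} For each $\alpha<\kappa$ there is $y_\alpha\in F_\alpha$ such that $y_\alpha\in Q_\xi$ for all large $\xi$.

\smallskip
\noindent\textbf{Proof of Claim:} Take $\zeta<\kappa$ such that $W_\xi\in p^\alpha$ for all $\xi\geq\zeta$. For $\delta<\kappa$ let
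$$G_\delta=F_\alpha\cap\bigcap_{\zeta\leq\xi<\delta}\cl W_\xi\qquad\text{and}\qquad O_\delta=\bigcap_{\zeta\leq\xi<\delta}Q_\xi,$$
where the intersection of the empty family is $X$. The closed sets used to define $G_\delta$ all belong to $p^\alpha$, and there are fewer than $\kappa$ of them, so $G_\delta\neq\emptyset$. The set $O_\delta$ contains $G_\delta$, and it is open because $\mathcal Q$ is interior-preserving.

If $\bigcap_{\delta<\kappa}G_\delta\neq\emptyset$, any of its points can serve as $y_\alpha$. Otherwise $(G_\delta:\delta<\kappa)$ is a $\kappa$-chain, and Lemma~\ref{pierce} gives a finite subset of $F_\alpha$ which meets $O_\delta$ for unboundedly many $\delta$. One of its points lies in $O_\delta$ for unboundedly many $\delta$, and hence for all $\delta$, since the $O_\delta$ decrease. Let $y_\alpha$ be this point. This proves the Claim.

\smallskip

We can now reach a contradiction. For $\delta<\kappa$ let $Y_\delta=\cl\{y_\alpha:\alpha<\delta\}$. By Claim~3 and the regularity of $\kappa$, the set $\{y_\alpha:\alpha<\delta\}$ is contained in a single $Q_\xi$. So $Y_\delta$ misses some $F_\eta$, and consequently $y_\alpha\notin Y_\delta$ for all large $\alpha$. Define $H_0=X$ and
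$$H_\delta=\bigcap_{\eta<\delta}\cl\{y_\alpha:\eta<\alpha<\kappa\}\qquad\text{for }0<\delta<\kappa.$$
We have $y_\alpha\in H_\delta$ for all $\alpha\geq\delta$, and $H_{\eta+1}=\cl\{y_\alpha:\eta<\alpha<\kappa\}\subseteq F_\eta$. Thus $(H_\delta:\delta<\kappa)$ is a $\kappa$-chain, and the open set $X\setminus Y_\delta$ meets $H_\delta$ for every $\delta$.

Apply Lemma~\ref{pierce} to this chain and these open sets, and let $\beta$ be the resulting ordinal. Since $\{y_\alpha:\beta<\alpha<\kappa\}$ is dense in $H_{\beta+1}$, it has a finite subset $s$ which meets $X\setminus Y_\delta$ for unboundedly many $\delta$. But $s\subseteq Y_\delta$ for all large $\delta$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
For a regular space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is compact,
\item $\CL(X)$ is orthocompact, and
\item $\CL(X)$ is normal.
\end{enumerate}
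\end{theorem}

\begin{proof}
If $X$ is compact, then $\CL(X)$ is compact and hence orthocompact. If $\CL(X)$ is orthocompact, then $X$ is countably compact by Corollary~\ref{cc}, and so it is compact by Theorem~\ref{sigma}. The equivalence of (1) and (3) is Veli\v{c}ko's theorem \cite{Velicko}.
\end{proof}

For ordinals, the setting of \cite{Kemoto} and \cite{HK}, both properties are now determined.

\begin{cor}
Let $\gamma$ be a nonzero ordinal. Then $\CL(\gamma)$ is orthocompact if and only if $\gamma$ is a successor, and $\CL(\gamma)$ is countably metacompact if and only if $\cf(\gamma)\neq\omega$.
\end{cor}

\begin{proof}
The first statement is a case of Theorem~\ref{main}. If $\cf(\gamma)=\omega$, then $\gamma$ is not countably compact and Corollary~\ref{cc} applies. If $\cf(\gamma)\neq\omega$, then $\CL(\gamma)$ is countably paracompact by \cite{Kemoto}.
\end{proof}

The following observation shows that countable compactness cannot be dropped from Theorem~\ref{sigma}, and that orthocompactness cannot be weakened to $\sigma$-orthocompactness in Theorem~\ref{main}.

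\begin{example}
$\CL(\omega)$ is $\sigma$-orthocompact.
\end{example}

\begin{proof}
Let $\mathfrak B_n=\{[A\cap n,A]:A\subseteq\omega,\ A\cap n\neq\emptyset\}$. If $B\in[A\cap n,A]$, then $B\cap n=A\cap n$ and $[B\cap n,B]\subseteq[A\cap n,A]$. Hence $\mathfrak B_n$ is interior-preserving. Since $\bigcup_n\mathfrak B_n$ is a base of $\CL(\omega)$, every open cover is refined by a cover contained in it.
\end{proof}

\section{Questions}

Corollary~\ref{cc} derives the countable compactness of $X$ from the countable metacompactness of $\CL(X)$. We do not know whether the conclusion holds for the hyperspace itself.

\begin{question}
Let $X$ be a Tychonoff space such that $\CL(X)$ is countably metacompact, or even countably paracompact. Must $\CL(X)$ be countably compact?
\end{question}

Corollary~\ref{cc} and Lemma~\ref{pierce} hold for all $T_1$ spaces, but the proof of Theorem~\ref{sigma} uses regularity to obtain the covers $\mathcal P$ and $\mathcal I$.

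\begin{question}
Is every Hausdorff space with an orthocompact hyperspace compact?
\end{question}

\end{document}
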